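# A short proof of the Blok–Hoffman theorem on Curtis–Tits groups of simply-laced type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blok and Hoffman showed that the universal completion of a simply-laced, triangle-free Curtis–Tits amalgam is a central extension of a group of Kac–Moody type if the amalgam is orientable, and of a twisted such group if it is not. The second case needs $|k|\ge7$ and a condition on the torus. We give a short proof from textbook facts. It shows more: for $|k|\ge5$, with no further condition, the universal completion is exactly the fixed group of an involution of a simply connected group of Kac–Moody type.

## 1. Introduction

### 1.1 The groups

Let $k$ be a field with $|k|\ge4$. Let $\Gamma$ be a finite connected simple graph without triangles, with vertex set $I$ and $|I|\ge3$. The group $A=\operatorname{Aut}(k)\times\langle\tau\rangle$ acts on each $GL_n(k)$: field automorphisms act entrywise, and $\tau$ is transpose-inverse.

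Call two homomorphisms $\varphi,\psi$ from $SL_2(k)$ to a group *linked* if they are the restrictions of one homomorphism of $SL_3(k)$ to the upper left and lower right blocks. This relation is symmetric, since the graph automorphism exchanges the blocks. It is preserved by $(\varphi,\psi)\mapsto(\varphi\eta,\psi\eta)$ for $\eta\in A$.

Label the oriented edges of $\Gamma$ by elements $\rho_{ij}=\rho_{ji}^{-1}\in A$. Let $G=G(\Gamma,\rho)$ be the universal group with homomorphisms $\gamma_i:SL_2(k)\to G$, $i\in I$, such that

- $\gamma_i\rho_{ji}$ and $\gamma_j$ are linked if $i,j$ are adjacent;
- the images of $\gamma_i$ and $\gamma_j$ commute if $i\ne j$ are not adjacent.

With labels trivial on a spanning tree and given by $\omega$ on the other edges, $G$ is the universal completion of the standard Curtis–Tits amalgam of type $\Gamma_\omega(k)$ of [BH3]. The amalgam is *orientable* if all labels lie in $\operatorname{Aut}(k)$.

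Define homomorphisms $d:(k^*)^I\to G$ and $K=(K_i):(k^*)^I\to(k^*)^I$ by
$$d(a)=\prod_i\gamma_i\big(\operatorname{diag}(a_i,a_i^{-1})\big),\qquad K_i(a)=a_i^{-2}\prod_{j\sim i}\rho_{ji}(a_j).$$
The *torus* $D$ is the image of $d$. Conjugating by one factor at a time, inside $SL_2$ or $SL_3$, gives
$$d(a)^{-1}\,\gamma_i\begin{pmatrix}p&q\\r&s\end{pmatrix}d(a)=\gamma_i\begin{pmatrix}p&K_i(a)q\\K_i(a)^{-1}r&s\end{pmatrix}.\tag{1}$$

We use the following observation twice.

**(P)** Let $\Gamma'\to\Gamma$ be a covering of graphs, and let homomorphisms $\mu_v$ satisfy the relations for $\Gamma'$ with the pulled-back labels. Then the pointwise products $\prod_{v\mapsto i}\mu_v$ satisfy the relations of $G(\Gamma,\rho)$.

Indeed, the subgraph over an edge is a disjoint union of edges, whose copies of $SL_3(k)$ commute. There are no edges over a vertex or a non-adjacent pair. Infinite coverings are allowed if the $\mu_v$ act on a vector space in which each vector is fixed by all but finitely many of them.

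**The double cover.** Write $\rho_{ij}=\bar\rho_{ij}\tau^{\varepsilon_{ij}}$ with $\bar\rho_{ij}\in\operatorname{Aut}(k)$. Let $\Lambda$ have vertex set $S=I\times\mathbb Z/2$, with $(i,\varepsilon)$ joined to $(j,\varepsilon+\varepsilon_{ij})$ for each edge $ij$. Let $\sigma$ be its deck transformation $(i,\varepsilon)\mapsto(i,\varepsilon+1)$.

Put $\hat L=G(\Lambda,\bar\rho)$, with structure maps $\lambda_s$, torus $T$ and operator $K_\Lambda$. In terms of the maps $\lambda_{(i,\varepsilon)}\tau^\varepsilon$, its relations are those for the pulled-back labels $\rho$. There is an involution $\theta$ of $\hat L$ and, by (P), a homomorphism $\pi$ from $G$ to the fixed group $\hat L^\theta$:
$$\theta\lambda_s=\lambda_{\sigma s}\tau,\qquad \pi\gamma_i(g)=\lambda_{(i,0)}(g)\,\lambda_{(i,1)}(\tau g).$$
Finally put $Z=Z(\hat L)$ and $L=\hat L/Z$. In the non-orientable case these are the $L$ and $\theta$ of [BH3].

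### 1.2 What was known

The main theorem of Blok and Hoffman [BH3, §1.4] says the following.

1. In the orientable case, $G$ is a central extension of a group of Kac–Moody type over $k$ with diagram $\Gamma$, and $Z(G)=d(\ker K)$.

In the non-orientable case, if $|k|\ge7$:

2. $[L^\theta,L^\theta]$ is a non-trivial completion of the amalgam.
3. $L^\theta/[L^\theta,L^\theta]$ is an elementary abelian $2$-group, computable from $K_\Lambda$.
4. If $L^\theta$ is perfect, the kernel of $G\to L^\theta$ is $Z(G)\cap D=d(\ker K)$.

The amalgams were classified in [BH1], and cycles were treated in [BH2]. The later paper [BH4] extends the existence of completions to $3$-spherical diagrams over finite fields, by the same method. Curtis–Tits presentations of groups already known to be of Kac–Moody type are proved in [AM, Ca]; see [Al, MM] for split groups over rings. I know of no other proof of statements 2–4.

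### 1.3 What is proved here

**Theorem.**

**(a)** The maps $\gamma_i$ and $d$ are injective, and $Z(G)\cap D=d(\ker K)$.

**(b)** In the orientable case, $G$ is generated by an RGD system of type $\Gamma$ with root groups $(k,+)$. The kernel of its action on the associated Moufang twin building is $Z(G)=d(\ker K)$.

**(c)** If $|k|\ge5$, then $\pi:G\to\hat L^\theta$ is an isomorphism.

**(d)** If $|k|\ge5$, there is an exact sequence
$$1\to\ker K\xrightarrow{\,d\,}G\to L^\theta\to\frac{\{z\in Z:\theta(z)=z^{-1}\}}{\{z^{-1}\theta(z):z\in Z\}}\to1,$$
where $Z\cong\ker K_\Lambda$. The last group is an elementary abelian $2$-group, and the image of $G$ is $[L^\theta,L^\theta]\neq1$.

This contains statements 1–4. The new assertions are the injectivity of $d$, the isomorphism (c), the removal of the hypothesis in statement 4, and the case $k=\mathbb F_5$. I make no claim about (c) or (d) over $\mathbb F_4$. The companion results of [BH3], on flag-transitivity and on non-universal amalgams, are recovered in §§6–7.

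The proof is simpler in four places.

- **Existence.** One linear representation (Lemma 1) replaces Mühlherr's integration theorem for Moufang foundations [Mü].
- **The orientable case.** Two short inductions (Lemmas 2 and 3) replace all uses of Curtis–Tits theorems.
- **Simple connectedness.** Here [BH3] imports eight results from [BH2]. We use a parity observation, one model for all rank $3$ residues, and the identity (5).
- **The kernel.** In $\hat L$ the tori match exactly. This removes the amalgam of all parabolic subgroups, the induction on kernels, the snake lemma and Tits' rigidity theorem.

The outside inputs are integrable highest weight modules with Chevalley's reduction to $k$, the twin building of an RGD system, and basic facts on Coxeter groups and buildings. No result of [BH1]–[BH4] is used.

Several ideas are borrowed. Passing to the universal cover of the diagram is from [Mü]. The double cover and the geometry $\Delta^\theta$ are from [BH2, BH3]. Filtering by codistance and describing residues by projections follow [DM, GHM, BH2]. Lemma 2 adapts a standard braid group argument [Ja, 8.20], and Lemma 3 is in the spirit of [AM, AC]. Identity (5) is the Eckmann–Hilton trick, and §6 uses the covering argument behind Tits' lemma [Ti].

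## 2. The amalgam does not collapse

**Lemma 1.** For each $i\in I$, the group $G$ has a representation with a vector $m$ such that $\gamma_j(SL_2(k))$ fixes $m$ for $j\ne i$, and $\gamma_i(g)$ fixes $m$ exactly when $g$ is upper unitriangular.

*Proof.* Let $\mathcal T$ be the universal covering tree of $\Gamma$, and let $o$ be a vertex over $i$. Take the rational Kac–Moody algebra with diagram $\mathcal T$ and Chevalley generators $\mathsf e_v,\mathsf f_v,\mathsf h_v$. Take its irreducible module with highest vector $m$, where $\mathsf h_vm=\delta_{vo}m$. If $\mathcal T$ is infinite, take unions over the finite subtrees containing $o$.

We recall the standard construction [Ka, Chs. 9–10], [St, §§2–3]. The module is a sum of finite-dimensional modules for the subalgebra attached to any two vertices. The monomials in the divided powers $\mathsf f_v^n/n!$, applied to $m$, span a lattice stable under all divided powers of the $\mathsf e_v$ and $\mathsf f_v$. Tensor this lattice with $k$. Exponentiation gives representations $\varphi_v$ of $SL_2(k)$, which are linked for adjacent vertices and commute otherwise.

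The vector $m$ is fixed by $\varphi_v$ for $v\neq o$, and is the first basis vector of a standard module for $\varphi_o$. A monomial is fixed by $\varphi_v$ unless $v=o$, or $v$ equals or is adjacent to a vertex occurring in it. So each vector is fixed by all but finitely many $\varphi_v$.

Pull the labels back to $\mathcal T$. As $\mathcal T$ is a tree, there are $\eta_v\in A$ with $\eta_o=1$ and $\eta_w=\eta_v\rho_{wv}$ for adjacent $v,w$. The maps $\mu_v=\varphi_v\eta_v$ satisfy the pulled-back relations, since
$$(\mu_v\rho_{wv},\mu_w)=(\varphi_v\eta_w,\varphi_w\eta_w).$$
Now (P) gives the required representation. ∎

The lemma also applies to $\hat L$; if $\Lambda$ is disconnected, use one component at a time.

If $d(a)=1$, the lemma gives $a_i=1$ for every $i$, so $d$ is injective. A non-trivial normal subgroup of $SL_2(k)$, $SL_2(k)\times SL_2(k)$ or $SL_3(k)$ contains a non-trivial diagonal element. Hence all groups of the amalgam embed in $G$. Together with (1), this proves **(a)**.

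Write $G_{ij}$ for the subgroup generated by the images of $\gamma_i$ and $\gamma_j$, allowing $i=j$. The same remark shows:

**(N)** A homomorphism from $G$ that is injective on $D$ is injective on each $G_{ij}$.

## 3. The orientable case

We use the notation $\Lambda,S,\hat L,\lambda_s,T$. In this section it matters only that the labels lie in $\operatorname{Aut}(k)$, so everything applies equally to an orientable $G$.

Let $(W,S)$ be the Coxeter system of $\Lambda$, with length function $\ell$, real roots $\Phi=\Phi^+\sqcup\Phi^-$ and simple roots $\alpha_s$. The invariant form $(\alpha_s,\alpha_t)$ equals $2$, $-1$ or $0$ according as $s,t$ are equal, adjacent or neither.

Let $U_s^+$ and $U_s^-$ be the images under $\lambda_s$ of the upper and lower unitriangular groups. Put $n_s=\lambda_s\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Field automorphisms preserve these groups and fix this matrix, so in each $SL_3(k)$ these are the usual root groups and Weyl elements. In particular the $n_s$ normalise $T$, have squares in $T$, and satisfy the braid relations. Thus $W$ acts by conjugation on the set of subgroups normalised by $T$. We write this action as $w\cdot U$.

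**Lemma 2.** If $w\alpha_s>0$, then $w\cdot U_s^+\le\langle U_t^+:t\in S\rangle$. If $w\alpha_s=\alpha_r$, then $w\cdot U_s^+=U_r^+$. The same holds with $U^-$ in place of $U^+$.

*Proof.* Induct on $\ell(w)$. If $w\ne1$, choose $t$ with $w\alpha_t<0$. Write $w=w'v$, where $v\in\langle s,t\rangle$ and $w'$ is shortest in $w\langle s,t\rangle$. Then $\ell(w')<\ell(w)$, and $w'\alpha_s$, $w'\alpha_t$ are positive.

So $v\alpha_s$ is positive, and equals $\alpha_s$, $\alpha_t$ or $\alpha_s+\alpha_t$. Correspondingly $v\cdot U_s^\pm$ is $U_s^\pm$, $U_t^\pm$ or $[U_s^\pm,U_t^\pm]$. The third case cannot occur if $w\alpha_s$ is simple. Apply the induction hypothesis to $w'$. ∎

We may therefore define $U_{w\alpha_s}=w\cdot U_s^+$. Then $U_{\pm\alpha_s}=U_s^\pm$, and
$$U_\pm:=\langle U_\alpha:\alpha\in\Phi^\pm\rangle=\langle U_s^\pm:s\in S\rangle.$$

**Lemma 3.** If $(\alpha,\beta)\ge0$, then $[U_\alpha,U_\beta]=1$. If $(\alpha,\beta)=-1$, then $[U_\alpha,U_\beta]\le U_{\alpha+\beta}$.

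*Proof.* We may assume $\alpha\ne\beta$. Move $\alpha$ to a simple root $\alpha_s$, and then apply $s$ if necessary. The pair becomes $\epsilon\alpha_s,\ \epsilon'\nu$, where $\epsilon,\epsilon'$ are signs, $\nu>0$ and $(\alpha_s,\nu)\le0$.

Induct on the height of $\nu$. If $\nu$ is simple, the claim holds in $SL_3$ or $SL_2\times SL_2$. Otherwise choose $t$ with $(\alpha_t,\nu)>0$. Then $t\ne s$, and $\nu'=t\nu$ is a positive root of smaller height.

- If $s,t$ are not adjacent, apply $t$ to the pair and use induction.
- If they are adjacent and $(\alpha_s,\nu')\ge0$, apply $st$. The pair becomes $\epsilon\alpha_t,\ \epsilon's\nu'$. Here $\nu'\ne\alpha_s$, since otherwise $(\alpha_s,\nu)=1$. So $s\nu'$ is positive and no higher than $\nu'$, and induction applies.
- If they are adjacent and $(\alpha_s,\nu')<0$, note that also $(\alpha_t,\nu')<0$. Hence $(\alpha_s,\nu)=(\alpha_s+\alpha_t,\nu')\le-2$, which forces $\epsilon'=-\epsilon$. By induction $U_{-\epsilon\nu'}$ commutes with $U_{\epsilon\alpha_s}$ and $U_{\epsilon\alpha_t}$, hence with their commutator $U_{\epsilon(\alpha_s+\alpha_t)}$. Applying $t$ gives the claim. ∎

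We can now check that $T$ and the $U_\alpha$ satisfy the axioms of an RGD system [AB, §8.6].

1. *The $U_\alpha$ are non-trivial, are normalised by $T$, and generate $\hat L$.* This is clear.
2. *For a prenilpotent pair $\alpha\neq\beta$, the group $[U_\alpha,U_\beta]$ lies in the group generated by the root groups of the open interval between $\alpha$ and $\beta$.* For such a pair, $\beta\ne-\alpha$ and $\mathbb N\alpha+\mathbb N\beta$ contains only finitely many roots. Hence $(\alpha,\beta)\ge-1$, and Lemma 3 applies.
3. *For $1\ne u\in U_s^+$, some element of $U_s^-uU_s^-$ conjugates each $U_\alpha$ to $U_{s\alpha}$, and these elements lie in one coset of $T$.* In $SL_2(k)$ one sees that $U_s^-uU_s^-$ meets $n_sT$.
4. *$U_s^-\not\le U_+$.* The vector of Lemma 1 for the vertex $s$ is fixed by $U_+$ but not by $U_s^-$.

Tits' basic theorem on RGD systems [AB, §§8.7–8.8] now gives the following. The groups $B_\pm=TU_\pm$ belong to a twin BN-pair with Weyl group $W$, and $B_+\cap B_-=T$. The sets $\Delta_\pm=\hat L/B_\pm$ form a Moufang twin building. Since the root groups generate $\hat L$, the kernel of the action is the centre, and it lies in $T$. With (a), this proves **(b)**.

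Each panel has $|k|+1$ chambers, and each residue of type $A_2$ is the building of $SL_3(k)$. Consequently a residue of type $A_3$ is the flag complex of projective $3$-space over $k$.

## 4. A height function

Now $\Lambda$ is again the double cover. It has no triangles, and $s,\sigma s$ are distinct and non-adjacent. Let $\sigma$ act on the root lattice by $\alpha_s\mapsto\alpha_{\sigma s}$. It normalises $W$, and we put $\ell(w\sigma)=\ell(w)$.

**Parity.** *If $\iota$ is a $W$-conjugate of $\sigma$ and $\alpha\in\Phi$, then*
$$(\alpha,\iota\alpha)\text{ is even},\qquad \iota\alpha\ne\pm\alpha.\tag{2}$$

It suffices to take $\iota=\sigma$. The symmetric integer matrix $(\alpha_s,\sigma\alpha_t)$ has zero diagonal, so $(\beta,\sigma\beta)$ is even for every $\beta$ in the root lattice. Since $\sigma$ preserves positivity, $\sigma\alpha\ne-\alpha$. If $\sigma\alpha=\alpha$, then $\alpha=\beta+\sigma\beta$ for some $\beta$ in the lattice. This gives $2=(\alpha,\alpha)=2(\beta,\beta)+2(\beta,\sigma\beta)\in4\mathbb Z$, which is absurd.

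Recall the properties of the codistance $\delta^*$ of a twin building [AB, §5.8]. We have $\delta^*(e,c)=\delta^*(c,e)^{-1}$. If $\delta^*(c,e)=w$, replacing $c$ by another chamber of its $s$-panel gives $w$ or $sw$. The value $sw$ occurs, and it occurs for all these chambers if $\ell(sw)<\ell(w)$.

The involution $\theta$ exchanges $B_+$ and $B_-$, and sends $n_s$ to $n_{\sigma s}$. So it exchanges $\Delta_+$ and $\Delta_-$, and $\delta^*(\theta c,\theta e)=\sigma\delta^*(c,e)\sigma$. For $c\in\Delta:=\Delta_+$ put
$$f(c)=\delta^*(c,\theta c)\,\sigma,\qquad h(c)=\ell(f(c)).$$
Then $f(c)^2=1$. We call $h$ the *height*. The set
$$\Delta^\theta=\{c:f(c)=\sigma\}$$
consists of the chambers opposite their image under $\theta$. It contains $c_0=B_+$.

**Lemma 4.** Every $f(c)$ is $W$-conjugate to $\sigma$. Each $s$-panel contains exactly one chamber $c$ with $f(c)\alpha_s<0$. Its other chambers $e$ satisfy $f(e)=sf(c)s$ and $h(e)=h(c)-2$.

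*Proof.* Since $\Delta$ is connected and $f(c_0)=\sigma$, it suffices to treat a panel containing a chamber $c$ for which $\iota=f(c)$ is conjugate to $\sigma$. By (2), $s\iota\ne\iota s$, and $s\iota\alpha_s$ has the same sign as $\iota\alpha_s$. Thus $s\iota s\alpha_s$ has the opposite sign.

If $\iota\alpha_s<0$, then $\ell(\iota)>\ell(s\iota)>\ell(s\iota s)$. Moving first $c$ and then $\theta c$ gives $f(e)=s\iota s$ for every other $e$ in the panel.

If $\iota\alpha_s>0$, choose $e$ in the panel with $\delta^*(e,\theta c)\sigma=s\iota$. Then $f(e)$ is $s\iota$ or $s\iota s$, and only the latter is an involution. So the first case applies to $e$. ∎

For a residue $R$ of type $J$, let $R^\flat$ be its set of lowest chambers. Thus $\Delta^\flat=\Delta^\theta$. The values of $f$ on $R$ lie in one double coset of $W_J$. If $c$ has no lower neighbour in $R$, the involution $f(c)$ has no left or right descent in $J$. It is then the unique shortest element of that double coset. Hence:

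**(B)** $f$ is constant on $R^\flat$, and every other chamber of $R$ has a lower neighbour in $R$.

**Lemma 5.** Let $R$ have rank $3$, or have type $A_2$. There is a residue $Q\subset R$, of type $A_1\times A_1$ in the first case and a single chamber in the second, such that
$$h(c)=h(\operatorname{proj}_Qc)-2\operatorname{dist}(c,Q)\qquad(c\in R).\tag{3}$$
So $R^\flat$ consists of the chambers farthest from $Q$ whose projection lies in $Q^\flat$.

*Proof.* Let $J$ be the type of $R$, and $\Phi_J$ the set of roots supported on $J$. As $\Lambda$ has no triangles, $W_J$ is finite, so $R$ has a highest chamber $c_1$. By Lemma 4, $\iota=f(c_1)$ makes every $\alpha_s$ with $s\in J$ negative.

Put $J_0=\{s\in J:\iota\alpha_s\in\Phi_J\}$. There is no cancellation in a sum of negative roots, so $\Phi_J\cap\iota\Phi_J=\Phi_{J_0}$. Therefore $-\iota$ permutes the positive roots of $\Phi_{J_0}$, and hence its simple roots. By (2) it sends each simple root to an orthogonal one. So $J_0$ is empty or a non-adjacent pair.

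In rank $3$, choose a non-adjacent pair $J_1$ with $J_0\subseteq J_1\subset J$. In type $A_2$, put $J_1=J_0=\emptyset$. Let $Q$ be the $J_1$-residue of $c_1$. Then
$$f(e)\,(\Phi_J^+\setminus\Phi_{J_1})\subseteq\Phi^-\setminus\Phi_J\qquad(e\in Q).\tag{4}$$
Indeed, this holds for $e=c_1$, both sets are $W_{J_1}$-invariant, and $f(e)$ is $W_{J_1}$-conjugate to $\iota$.

Take a minimal gallery of type $s_1\cdots s_n$ from $e=\operatorname{proj}_Qc$ to $c$. We show that every step descends, which gives (3). If the first $j-1$ steps descend, they lead to a chamber with $f$-value $v^{-1}f(e)v$, where $v=s_1\cdots s_{j-1}$. Since $s_1\cdots s_n$ is shortest in $W_{J_1}s_1\cdots s_n$, the root $v\alpha_{s_j}$ lies in $\Phi_J^+\setminus\Phi_{J_1}$. As $W_J$ preserves $\Phi^-\setminus\Phi_J$, (4) gives $v^{-1}f(e)v\alpha_{s_j}<0$. By Lemma 4, step $j$ descends too. ∎

A residue $Q$ of type $A_1\times A_1$ is a grid $X\times Y$ with $|X|=|Y|=|k|+1$, whose rows and columns are its panels. Put $\Omega=Q^\flat$, and call a row or column *occupied* if it meets $\Omega$. Lemma 4 gives:

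**(G)** Each occupied row or column has exactly one cell outside $\Omega$.

Any two occupied rows therefore meet $\Omega$ in a common column, so $\Omega$ is connected. In type $A_2$, Lemma 5 says that $R^\flat$ is the set of flags opposite a given flag. These are the pairs consisting of a point of an affine plane and a non-vertical line through it, and they form a connected set. Thus **$R^\flat$ is connected whenever $R$ has rank at most $2$.**

## 5. Simple connectedness

Assume from now on that $|k|\ge5$. Galleries may repeat chambers. Let $C$ be a set of chambers. An *elementary homotopy* in $C$ replaces a subgallery lying in a residue of rank at most $2$ by another gallery of $C$ in that residue, with the same ends. Call $C$ *$1$-connected* if it is connected and every closed gallery in it is homotopic to a constant one. Buildings are $1$-connected [Ro, Theorem 4.3].

**Lemma 6.** If $R$ has rank $3$, then $R^\flat$ is $1$-connected.

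*Proof.* **Coordinates.** Take $Q=X\times Y$ from Lemma 5, and put $\Omega=Q^\flat$. We identify $R^\flat$ with $M\times\Omega$, where $M$ is a vector space with $1$-dimensional subspaces $M_{xy}$. The three types of step from $(m,x,y)$ will be: change $x$; change $y$; add an element of $M_{xy}$ to $m$.

- *Type $A_3$.* Here $Q$ consists of the flags of $k^4$ containing a $2$-space $V$. Put $V'=(k^4/V)^*$, so that $X=\mathbb P(V)$ and $Y=\mathbb P(V')$. A flag $P_1\subset P_2\subset P_3$ is farthest from $Q$ when $P_2\cap V=0$. Its projection is given by $x=P_3\cap V$ and $y=(P_1+V)^\perp$, and such flags correspond bijectively to triples $(P_2,x,y)$. The complements $P_2$ form an affine space over $M=\operatorname{Hom}(k^4/V,V)=V\otimes V'$. Changing $P_2$ alone adds an element of $M_{xy}=x\otimes y$.
- *Type $A_2\times A_1$.* After dualising the plane if necessary, $X=\mathbb P(V)$ is a line of it, which we put at infinity. A farthest chamber consists of an affine point $m$, the direction $x$ of a line through it, and $y\in Y$. So $M=V$ and $M_{xy}=x$.
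- *Type $A_1^3$.* The third coordinate ranges over a panel minus one chamber. So $M=M_{xy}=k$.

**Reduction to a group.** Let $E$ be the group with generators $[m]_{xy}$, for $(x,y)\in\Omega$ and $m\in M_{xy}$, and the following relators: all products of generators from a single row, or from a single column, whose entries $m$ sum to zero.

The steps of the third type in a gallery spell a word in these generators. Each set $\{m\}\times\Omega$ is connected and lies in a rank $2$ residue. So every word can be spelled from any starting chamber, and the homotopy class of a gallery depends only on its ends and its word. Each relator, including $[m]_{xy}[-m]_{xy}$, is spelled by a closed gallery in a rank $2$ residue. It therefore suffices to prove that the sum map $E\to M$ is bijective. It is clearly surjective.

The subgroup generated by a row or a column embeds in $M$. By the list above, it is therefore generated by any two of its cells in $\Omega$. Fix distinct occupied rows $x_1,x_2$. By (G), all but at most two columns meet both rows in $\Omega$, so these two rows generate all those columns. Every occupied row meets at least two of those columns in $\Omega$. Hence *the rows $x_1,x_2$ generate $E$.*

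In the two reducible types, a row is generated by any one of its cells. So $E$ is generated by a single column, and embeds in $M$.

**Type $A_3$.** The two rows map isomorphically onto the complementary subspaces $x_1\otimes V'$ and $x_2\otimes V'$. It remains to show that they commute.

Choose a third occupied row $x_3$ and non-zero $v_i\in x_i$ with $v_3=v_1+v_2$. For $w\in V'$, let $r_i(w)$ be the element of the subgroup of row $x_i$ that maps to $v_i\otimes w$. Each $r_i:V'\to E$ is a homomorphism.

Call a line $y\in Y$, and the vectors on it, *good* if all three cells $(x_i,y)$ lie in $\Omega$. By (G), at most three lines are not good. For good $w$, a column relation gives $r_3(w)=r_1(w)r_2(w)$. So if $u$, $w$ and $u+w$ are good, then
$$r_1(u)\,r_2(u)\,r_1(w)\,r_2(w)=r_3(u+w)=r_1(u)\,r_1(w)\,r_2(u)\,r_2(w),\tag{5}$$
and $r_2(u)$ commutes with $r_1(w)$.

Fix a good $w\ne0$. The vectors $u$ for which $r_2(u)$ commutes with $r_1(w)$ form an additive subgroup $C_w$, which contains $kw$ by (5). Any other coset of $kw$ contains at most three vectors that are not good. So it contains at most six vectors $u$ to which (5) does not apply.

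If $|k|\ge7$, then $C_w$ meets every coset, so $C_w=V'$. If $|k|=5$, there are two further good lines, and we write $w=u'-u$ with $u$ on one and $u'$ on the other. Then $u\in C_w\setminus kw$, and $V'/kw$ has prime order, so again $C_w=V'$.

The good vectors generate $V'$, so the two rows commute. ∎

**Proposition 7.** $\Delta^\theta$ is $1$-connected.

*Proof.* List the values of $f$ as $\iota_0=\sigma,\iota_1,\dots$ in order of non-decreasing length. For a residue $R$ put
$$R_n=\{c\in R:f(c)\in\{\iota_0,\dots,\iota_n\}\}.$$
By (B), the first non-empty $R_n$ is $R^\flat$, and every chamber of $R_n$ is joined to $R^\flat$ within $R_n$. So in rank at most $2$ every non-empty $R_n$ is connected, and hence $1$-connected.

Suppose $\emptyset\ne R_{n-1}\ne R_n$. By (B) and Lemma 4, some $s$ in the type of $R$ has $\iota_n\alpha_s<0$. *This one $s$ serves for all the new chambers:* each $c\in R_n\setminus R_{n-1}$ has an $s$-neighbour $c'\in R_{n-1}$. Choose one, and put $c'=c$ for $c\in R_{n-1}$.

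For distinct $t$-adjacent $c,e\in R_n$, choose a gallery of $R_{n-1}$ from $c'$ to $e'$ inside their $\{s,t\}$-residue. This is possible by the first paragraph. If $c,e\in R_{n-1}$, choose the step $(c,e)$ itself. These choices turn each gallery $g$ of $R_n$ into a gallery $g'$ of $R_{n-1}$, with $g'=g$ when $g$ lies in $R_{n-1}$. We use this retraction twice.

*Upwards.* Suppose the ends of $g$ lie in $R_{n-1}$. Then $g$ is homotopic to $g'$ in $R_n$: insert the detours $(c,c',c)$, and replace each $(c',c,e,e')$ by the chosen gallery. So $1$-connectedness passes from $R_{n-1}$ to $R_n$. By Lemma 6, every non-empty $R_n$ is $1$-connected when $R$ has rank at most $3$.

*Downwards.* Take $R=\Delta$. Let $g_1,g_2$ be galleries of $\Delta_n$ with the same ends, lying in a residue of type $J$ with $|J|\le2$. Then $g_1',g_2'$ have the same ends and lie in a residue of type $J\cup\{s\}$. This has rank at most $3$, so they are homotopic in $\Delta_{n-1}$. Thus the retraction preserves homotopy.

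The building $\Delta$ is $1$-connected, and any gallery or homotopy in it lies in some $\Delta_n$. Retracting $n$ times moves it into $\Delta_0=\Delta^\theta$, and leaves galleries of $\Delta^\theta$ unchanged. ∎

## 6. Proof of (c) and (d)

By (a) we may identify $T$ with $(k^*)^I\times(k^*)^I$. The definitions give
$$\theta(a,b)=(b^{-1},a^{-1}),\qquad \pi d(a)=(a,a^{-1}),\qquad K_\Lambda(a,a^{-1})=(K(a),K(a)^{-1}).\tag{6}$$
So $\pi$ maps $D$ isomorphically onto $T^\theta$.

**Proof of (c).** The group $\hat L^\theta$ preserves $\Delta^\theta$. The stabiliser of $c_0$ in it is $(B_+\cap B_-)^\theta=T^\theta$. It therefore suffices to show that
$$\phi:G/D\to\Delta^\theta,\qquad gD\mapsto\pi(g)c_0,$$
is bijective.

For $s=(i,\varepsilon)$, let $X_s$ be the image under $\gamma_i\tau^\varepsilon$ of the lower unitriangular group. It is normalised by $D$. Call $gD$ and $g'D$ *$s$-adjacent* if $g^{-1}g'\in X_sD$. The $X_s$ generate $G$, so $G/D$ is connected.

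For lower unitriangular $u$ we have $\pi\gamma_i\tau^\varepsilon(u)=\lambda_s(u)\lambda_{\sigma s}(\tau u)$, and the second factor fixes $c_0$. So $\phi$ maps $X_sD/D$ bijectively onto $U_s^-c_0$. This is the $s$-panel of $c_0$ minus one chamber, which by Lemma 4 is all of its intersection with $\Delta^\theta$. By equivariance, galleries in $\Delta^\theta$ lift uniquely once a lift of their first chamber is given.

Next, a closed gallery in a residue of type $\{s,t\}$ lifts to a closed gallery. To see this, translate so that the lift starts at $D$, and let $s,t$ lie over $i,j\in I$. The lift ends at some $gD$ with $g\in G_{ij}$ and $\pi(g)c_0=c_0$. Thus $\pi(g)=\pi d(a)$ for some $a$.

For $l\notin\{i,j\}$, the element $\pi(g)$ fixes the vector given by Lemma 1 for the vertex $(l,0)$ of $\Lambda$. Hence $a_l=1$, and so $d(a)\in G_{ij}$. By (N), $g=d(a)$, and the lift is closed.

It follows that homotopic galleries have lifts with the same ends. Since $G/D$ is connected and $\Delta^\theta$ is $1$-connected, $\phi$ is bijective. ∎

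**Proof of (d).** By §3, $Z=\ker K_\Lambda\le T$. By (c) and (6), the kernel of $G\to L$ is $\pi^{-1}(Z\cap T^\theta)=d(\ker K)$.

Let $H$ be the last group in the sequence. For $gZ\in L^\theta$, the element $z=g^{-1}\theta(g)$ lies in $Z$ and satisfies $\theta(z)=z^{-1}$. Taking its class defines a homomorphism $L^\theta\to H$. The kernel is the image of $\hat L^\theta$, which by (c) is the image of $G$.

This homomorphism is onto. Indeed, if $\theta(z)=z^{-1}$, then $z=(a,a)$ for some $a$, and $z=g^{-1}\theta(g)$ for $g=(a^{-1},1)\in T$.

For such $z$ we also have $z^{-2}=z^{-1}\theta(z)$, so $H$ is an elementary abelian $2$-group. Finally, $G$ is non-trivial and perfect, because it is generated by copies of $SL_2(k)$. Its image is therefore non-trivial and equals $[L^\theta,L^\theta]$. ∎

**The geometry of [BH3].** There $\Delta^\theta$ carries the coarser adjacency whose panels come from the residues of type $\{s,\sigma s\}$. Each such panel is connected in our sense by (G), and each of our rank $2$ residues lies in a coarse residue of rank at most $2$. So Proposition 7 shows that this geometry is connected and simply $2$-connected. Since $\phi$ is onto, $G$ acts flag-transitively on it.

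## 7. Non-universal amalgams

The criteria of [BH3, §§1.2–1.3] follow from (a) alone, for all $|k|\ge4$. They have content only when $\operatorname{char}k\ne2$, which we now assume. For a set $\mathcal P$ of non-adjacent pairs, let $\mathscr A_{\mathcal P}$ be the amalgam in which $SL_2(k)\times SL_2(k)$ is replaced by its quotient by $\langle(-1,-1)\rangle$ for each pair in $\mathcal P$.

**Corollary.** The universal completion of $\mathscr A_{\mathcal P}$ is non-trivial if and only if the two vertices of each pair in $\mathcal P$ have the same neighbours. In that case the image of the amalgam in its universal completion is $\mathscr A_{\mathcal P'}$, where $\mathcal P'$ consists of the pairs of distinct vertices in the equivalence relation generated by $\mathcal P$.

*Proof.* Let $z_{ij}\in(k^*)^I$ have entries $-1$ at $i,j$ and $1$ elsewhere. The completion is $G$ modulo the relations $d(z_{ij})=1$ for $\{i,j\}\in\mathcal P$. We have $K_l(z_{ij})=-1$ if $l$ is adjacent to exactly one of $i,j$, and $K_l(z_{ij})=1$ otherwise.

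If such an $l$ exists for some pair in $\mathcal P$, then by (1) the unitriangular groups at $l$ die, and so $\gamma_l$ becomes trivial. Each block normally generates $SL_3(k)$ and $\Gamma$ is connected, so the whole group collapses.

Otherwise the $d(z_{ij})$ are central. Since $d$ is injective, they generate a copy of the group of sign vectors with an even number of entries $-1$ in each equivalence class. The non-trivial such vectors supported on at most two vertices are exactly the $z_{ij}$ with $\{i,j\}\in\mathcal P'$. The kernel on each group of the standard amalgam is central, hence diagonal, so it consists of such vectors. This gives the stated image. ∎
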